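\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Strong approximation by almost minimal sets\\ in metric spaces
\footnote{{\it Keywords\,}: metric measure space, finite perimeter, $\BV$ norm, strong approximation, quasiminimal set, measure theoretic boundary, variational principle}}
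\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a complete doubling metric measure space with a $(1,1)$-Poincar\'e inequality, every set of finite perimeter is a limit, in the $\BV$ norm, of sets whose topological and measure theoretic boundaries are equal. This answers a question of Lahti (2016). The approximating sets have Ahlfors regular boundaries, satisfy a two-sided corkscrew condition, and are quasiminimal with a constant that tends to $1$ uniformly at small scales. More generally, every $\BV$ function is a norm limit of functions all of whose superlevel sets have these properties. Examples show that neither assumption on the space can be dropped, that no rate can be prescribed for the quasiminimality constant, and that approximation by finite unions of John domains may be impossible.
\end{abstract}

\section{Introduction}

The topological boundary $\partial E$ of a set of finite perimeter may be far larger than the measure theoretic boundary $\partial^*E$, whichever representative of the set is chosen. It is natural to ask how much of this irregularity can be removed by a perturbation that is small in the $\BV$ norm. In Euclidean spaces this was studied by Quentin de Gromard \cite{TQG}. In a complete metric space $X$ with a doubling measure and a Poincar\'e inequality, Lahti \cite[Theorem 5.2]{L} proved that a set $E$ of finite perimeter in an open set $\Omega$ can be approximated in $\BV(\Omega)$ by sets $F$ with $\cH(\Omega\cap\partial F\setminus\partial^*F)=0$, where $\cH$ is the Hausdorff measure of codimension one.

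Two problems were posed in \cite{L}. The first asks whether one can achieve $\partial F\cap\Omega=\partial^*F\cap\Omega$. The second asks for a Lusin-type approximation of a $\BV$ function by functions with semicontinuous approximate limits, and was solved for $\BV(\Omega)$ by Lahti and Nguyen \cite{LN}. For bounded sets in $\Omega=X=\R^n$, a positive answer to the first problem can be read off from Federer's approximation theorem \cite[4.2.20]{Fed}, which rests on rectifiability. To our knowledge, the problem has remained open in metric spaces. More regular approximations are available if one only asks for closeness in measure: Rajala \cite{R} uses uniform domains, and Koivu, Lu\v{c}i\'c and Rajala \cite{KLR} use minimizers of a penalized perimeter.

We solve the first problem, with a considerably stronger conclusion. Given $E$ with $P(E,\Omega)<\infty$ and $\eps>0$, Theorem \ref{thm:sets} provides a set $F$, equal to $E$ outside $\Omega$, such that
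\[
\|\chi_F-\chi_E\|_{\BV(X)}<\eps\qquad\textrm{and}\qquad\partial F\cap\Omega=\partial^*F\cap\Omega .
\]
In addition, \emph{for every $K>1$ the set $F$ is $K$-quasiminimal in all sufficiently small balls of $\Omega$}. Boundaries of class $C^1$ in $\R^n$ have this property locally, and it can be regarded as a metric substitute for smoothness. An arbitrary set of finite perimeter is only known to be asymptotically minimal at almost every point of $\partial^*E$, see \cite[Theorem 6.1]{EGLS}. It also follows that at small scales $\partial F$ is Ahlfors regular of codimension one and $F$ satisfies a two-sided corkscrew condition, with constants that depend on $X$ but not on $E$ or $\eps$.

We obtain this from Theorem \ref{thm:functions}, which approximates any $u\in\BV_{\loc}(\Omega)$ in norm by a function for which \emph{every} superlevel set has these properties. The examples at the end of the paper show that several natural further improvements are false.

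Unlike \cite{L,LN}, we use neither quasicontinuity nor discrete convolutions. The starting point is to minimize
\[
F\mapsto P(F,\Omega)+\delta\|D(\chi_F-\chi_E)\|(X)+\Lambda\|\chi_F-\chi_E\|_{L^1(X)} .
\]
Without the middle term, this is the type of functional considered in \cite{KLR}. For $\delta<1$ the middle term does not destroy quasiminimality, and together with lower semicontinuity it forces convergence in the $\BV$ norm as $\Lambda\to\infty$. To treat all $\delta>0$ at once, we iterate this construction in Section \ref{sec:variational}, in the spirit of Ekeland's principle \cite{Ek} and of Phelps's theorem on weak* support points \cite{Ph}. The passage from quasiminimality to density estimates and corkscrews is due to David and Semmes \cite{DS} in $\R^n$, and to Kinnunen, Korte, Lorent and Shanmugalingam \cite{KKLS} in metric spaces.

\section{Notation and background}

Except in the examples where we say otherwise, $(X,d,\mu)$ is a complete metric space with at least two points, and $\mu$ is a Borel regular measure with
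\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty
\]
for all open balls $B(x,r)$. We write $sB(x,r):=B(x,sr)$. A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\beta g\,ds$ for every rectifiable curve $\beta$ with end points $x,y$. We assume the $(1,1)$-Poincar\'e inequality
\[
\int_B|u-u_B|\,d\mu\le C_Pr\int_{\lambda B}g\,d\mu
\]
for all balls $B$ of radius $r$, all $u\in L^1_{\loc}(X)$, and all upper gradients $g$ of $u$. Here $\lambda\ge1$, and $u_B$ is the mean of $u$ over $B$. The letter $C$ stands for constants depending only on $C_d$, $C_P$ and $\lambda$. Closed bounded subsets of $X$ are compact, and $U\Subset W$ means that $\overline U$ is a compact subset of $W$. For a Lipschitz function $\eta$, the function $\Lip\eta(x):=\limsup_{y\to x}|\eta(y)-\eta(x)|/d(y,x)$ is an upper gradient. A \emph{cutoff function in} an open set $W$ is a Lipschitz function $\eta\colon X\to[0,1]$ with compact support in $W$.

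The sets of points where a measurable set $E$ has density $1$ and density $0$ are denoted by $I_E$ and $O_E$, and $\partial^*E:=X\setminus(I_E\cup O_E)$. Always $\partial^*E\subset\partial E$. The approximate limits of a function $u$ are
\[
u^\wedge(x):=\sup\{t:\,x\in O_{\{u<t\}}\},\qquad u^\vee(x):=\inf\{t:\,x\in O_{\{u>t\}}\}.
\]
If $u$ is locally integrable, both equal $u$ almost everywhere. We set
\[
\cH(A):=\lim_{R\to0}\,\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\,A\subset\bigcup_iB(x_i,r_i),\ r_i\le R\Big\}.
\]

For $\Omega$ open and $u\in L^1_{\loc}(\Omega)$, the total variation is
\[
\|Du\|(\Omega):=\inf\liminf_{i\to\infty}\int_\Omega g_i\,d\mu ,
\]
where the infimum is over locally Lipschitz functions $u_i\to u$ in $L^1_{\loc}(\Omega)$ and their upper gradients $g_i$. We put $\|u\|_{\BV(\Omega)}:=\|u\|_{L^1(\Omega)}+\|Du\|(\Omega)$ and $P(E,\cdot):=\|D\chi_E\|$. The following facts are due to Miranda \cite{M} or are immediate from the definition.

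If $u\in\BV_{\loc}(\Omega)$, then $\|Du\|$ extends to a Radon measure on $\Omega$. It is subadditive and homogeneous in $u$, and it does not increase when $u$ is truncated or replaced by $|u|$. For Borel sets $A\subset\Omega$ we have the coarea formula
\begin{equation}\label{eq:coarea}
\|Du\|(A)=\int_{\R}P(\{u>t\},A)\,dt .
\end{equation}
The variation in an open set is lower semicontinuous under $L^1_{\loc}$ convergence. By Fatou's lemma, so is
\begin{equation}\label{eq:lsc}
u\mapsto\int_\Omega\psi\,d\|Du\|=\int_0^\infty\|Du\|(\{\psi>s\})\,ds
\end{equation}
for every continuous $\psi\colon\Omega\to[0,\infty)$. The space $\BV(X)$ is complete, and its bounded sequences have subsequences converging in $L^1_{\loc}(X)$ \cite[Theorem 3.7]{M}.

If $\chi_E\in\BV_{\loc}(\Omega)$, then by \cite[Theorem 5.3]{A} and \cite[Theorem 4.6]{AMP},
\begin{equation}\label{eq:PH}
C^{-1}\cH(\partial^*E\cap A)\le P(E,A)\le C\cH(\partial^*E\cap A)
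\end{equation}
for Borel sets $A\subset\Omega$. For a ball $B=B(x,r)$ we have the relative isoperimetric inequality
\begin{equation}\label{eq:iso}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le CrP(E,\lambda B).
\end{equation}
There are also $\kappa>1$ and $C_S\ge1$, depending only on $C_d,C_P,\lambda$, such that if $r<\diam(X)/4$ and $\phi\in\BV(X)$ vanishes outside $B$, then
\begin{equation}\label{eq:sobolev}
\frac{1}{\mu(B)}\int_B|\phi|\,d\mu\le\Big(\frac1{\mu(B)}\int_B|\phi|^\kappa\,d\mu\Big)^{1/\kappa}\le C_Sr\,\frac{\|D\phi\|(X)}{\mu(B)} .
\end{equation}
For both inequalities, see \cite[Section 2]{KKLS}.

The capacity $\capa_1(A)$ is the infimum of $\int_X(|u|+g)\,d\mu$ over functions $u\ge1$ on $A$ and their upper gradients $g$. It is countably subadditive \cite{BB}. A cutoff function shows that $\capa_1(B(x,r))\le C\mu(B(x,r))/r$ for $r\le5\lambda$, and hence $\capa_1\le C\cH$. Conversely, $\capa_1(A)=0$ implies $\cH(A)=0$ \cite[Theorems 4.3 and 5.1]{HaKi}.

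Finally, let $W$ be open and $K\ge1$. As in \cite{KKLS}, we call $f\in\BV_{\loc}(W)$ \emph{$K$-quasiminimal in $W$} if
\[
\|Df\|(U)\le K\|D(f+\phi)\|(U)
\]
for all open $U\Subset W$ and all $\phi\in\BV(X)$ with compact support in $U$. A set is $K$-quasiminimal if its characteristic function is.

\section{Preliminary results}

We begin with two standard lemmas.

\begin{lemma}\label{lem:leibniz}
Let $W$ be open, let $f,\xi\in\BV_{\loc}(W)$, and let $\eta\colon X\to[0,1]$ be Lipschitz. Then, as measures on $W$,
\[
\|D(\eta\xi+(1-\eta)f)\|\le\eta\|D\xi\|+(1-\eta)\|Df\|+|\xi-f|\Lip\eta\;\mu .
\]
\end{lemma}

\begin{proof}
Let $U\Subset W$ be open. If $f_i,\xi_i$ are locally Lipschitz in $U$ with upper gradients $g_i,g_i'$, then differentiation along curves shows that $\eta g_i'+(1-\eta)g_i+|\xi_i-f_i|\Lip\eta$ is an upper gradient of $\eta\xi_i+(1-\eta)f_i$. Choose optimal sequences for $\|Df\|(U)$ and $\|D\xi\|(U)$, pass to the limit in an open set $U'\Subset U$, and let $U'$ increase to $U$. This gives
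\begin{align*}
\|D(\eta\xi+(1-\eta)f)\|(U)\le{}&\big(\sup_U\eta\big)\|D\xi\|(U)+\big(\sup_U(1-\eta)\big)\|Df\|(U)\\
&+\int_U|\xi-f|\Lip\eta\,d\mu .
\end{align*}
By outer regularity and the uniform continuity of $\eta$, the same holds for Borel sets $A\Subset W$. Now split $A$ into finitely many Borel sets on which $\eta$ oscillates by at most $\delta$, add the estimates, and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:capacity}
If $\chi_A\in\BV(X)$, then $\capa_1(X\setminus O_A)\le C\|\chi_A\|_{\BV(X)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:PH}, $\capa_1(\partial^*A)\le CP(A,X)$. For $I_A$ we use the boxing argument, as in \cite{KKST}. Given $x\in I_A$, let $j\ge0$ be the least integer such that $A$ occupies more than half of the measure of $B(x,2^{-j})$. Put $r_x:=\min\{1,2^{1-j}\}$. If $j\ge1$, the proportion of $A$ in $B(x,r_x)$ lies between $1/(2C_d)$ and $1/2$, and we can use \eqref{eq:iso}. So for every value of $j$,
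\[
\frac{\mu(B(x,r_x))}{r_x}\le C\big(\mu(A\cap B(x,\lambda r_x))+P(A,B(x,\lambda r_x))\big).
\]
Apply the $5$-covering theorem to the balls $B(x,\lambda r_x)$, and sum the capacities of the enlarged balls.
\end{proof}

It will be convenient to use a form of quasiminimality that passes easily to limits. We write $f\in\cQ_K(W)$ if $f\in\BV_{\loc}(W)$ and
\begin{equation}\label{eq:Q}
\int_W\eta\,d\|Df\|\le K\Big(\int_W\eta\,d\|D\xi\|+\int_W|\xi-f|\Lip\eta\,d\mu\Big)
\end{equation}
for all $\xi\in\BV_{\loc}(W)$ and all cutoff functions $\eta$ in $W$. Only the values of $\xi$ near the support of $\eta$ matter, so the condition is inherited by open subsets of $W$. It is also preserved when $f$ is replaced by $1-f$.

\begin{lemma}\label{lem:Q}
Let $W$ be open and $K\ge1$.
\begin{enumerate}
\item[(a)] Every $f\in\cQ_K(W)$ is $K$-quasiminimal in $W$.
\item[(b)] Suppose that $f_i\in\BV_{\loc}(W)$ take values in $[0,1]$ and satisfy \eqref{eq:Q} for all $\eta$ and all $\xi$ with values in $[0,1]$. If $f_i\to f$ in $L^1_{\loc}(W)$, then $f\in\cQ_K(W)$.
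\item[(c)] If $f\in\BV_{\loc}(W)$ and $\chi_{\{f>t\}}\in\cQ_K(W)$ for all $t$, then $f\in\cQ_K(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $U$ and $\phi$, take $\xi=f+\phi$ and cutoff functions $\eta_j$ in $U$ that equal $1$ near the support of $\phi$ and increase to $\chi_U$. The last term in \eqref{eq:Q} vanishes, and we let $j\to\infty$.

(b) The choice $\xi=0$ bounds $\|Df_i\|$ locally uniformly, so $f\in\BV_{\loc}(W)$. By the lower semicontinuity of \eqref{eq:lsc}, $f$ satisfies \eqref{eq:Q} whenever $0\le\xi\le1$. Truncating a general $\xi$ at the levels $0$ and $1$ does not increase the right-hand side.

(c) For almost every $t$, apply \eqref{eq:Q} to the pair $\chi_{\{f>t\}}$, $\chi_{\{\xi>t\}}$. Then integrate in $t$, using \eqref{eq:coarea} and $\int_\R|\chi_{\{\xi>t\}}-\chi_{\{f>t\}}|\,dt=|\xi-f|$.
\end{proof}

The next proposition is a version of the results in \cite[Sections 4 and 5]{KKLS}. We include the proof, which is short for the class $\cQ_2$.

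\begin{proposition}\label{prop:regularity}
There is $\gamma=\gamma(C_d,C_P,\lambda)>0$ for which the following hold. Let $B=B(x,r)$ and let $A$ be measurable.
\begin{enumerate}
\item[(a)] Suppose that $\chi_A\in\cQ_2(B)$ and $r<\diam(X)/4$. If $\mu(B\cap A)\le\gamma\mu(B)$, then $\mu(\frac12B\cap A)=0$. The same holds for the complement of $A$.
\item[(b)] Suppose that $\chi_A\in\cQ_2(2B)$, $r<\diam(X)/8$, and $x\in\partial^*A$. Then
\[
\frac1C\frac{\mu(B)}r\le P(A,B)\le C\frac{\mu(B)}r ,
\]
and each of $B\cap I_A$ and $B\cap O_A$ contains a ball of radius $r/C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $j\ge0$, let $r_j:=(1+2^{-j})r/2$ and $a_j:=\mu(B(x,r_j)\cap A)/\mu(B)$. Take a $2^{j+3}/r$-Lipschitz cutoff function $\eta_j$ in $B(x,r_j)$ that equals $1$ on $B(x,r_{j+1})$. By Lemma \ref{lem:leibniz} and \eqref{eq:Q} with $\xi=0$,
\[
\|D(\eta_j\chi_A)\|(X)\le3\int_A\Lip\eta_j\,d\mu\le24\cdot2^ja_j\frac{\mu(B)}r .
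\]
Hence $a_{j+1}\le(24C_S2^ja_j)^\kappa$ by \eqref{eq:sobolev}. Let $b:=2^{\kappa/(\kappa-1)}$, and define $\gamma$ by $(24C_S)^\kappa\gamma^{\kappa-1}=1/b$. If $a_0\le\gamma$, induction gives $a_j\le\gamma b^{-j}\to0$, as required.

(b) For the upper bound, use \eqref{eq:Q} with $\xi=0$ and a $2/r$-Lipschitz cutoff function in $2B$ that equals $1$ on $B$. By (a), both $A$ and its complement occupy a proportion at least $\gamma$ of any ball $B(z,s)$ with $z\in\partial^*A\cap B$ and $s\le r$. For such balls, \eqref{eq:iso} gives
\begin{equation}\label{eq:lower}
\mu(B(z,s))\le CsP(A,B(z,\lambda s)).
\end{equation}
Taking $z=x$ and $s=r/\lambda$ proves the lower bound.

Now let $s\le r/(8\lambda)$, and let $N$ be the set of $y\in\frac12B$ for which $B(y,\lambda s)$ meets $\partial^*A$. Take a maximal $2\lambda s$-separated set $\{z_k\}\subset\partial^*A\cap\frac34B$. The balls $B(z_k,\lambda s)$ are disjoint and lie in $B$, and the balls $B(z_k,3\lambda s)$ cover $N$. By \eqref{eq:lower} and the upper bound,
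\[
\mu(N)\le CsP(A,B)\le C\frac sr\,\mu(\tfrac12B).
\]
For $s=r/C$ with $C$ large, this is less than $\gamma\mu(\frac12B)\le\mu(\frac12B\cap A)$. So there is a point $y\in I_A\cap\frac12B\setminus N$. By \eqref{eq:PH} we have $P(A,B(y,\lambda s))=0$. Since $y\in I_A$, \eqref{eq:iso} gives $\mu(B(y,s)\setminus A)=0$. Thus $B(y,s)\subset B\cap I_A$. The complement is treated in the same way.
\end{proof}

\section{A variational principle}\label{sec:variational}

Fix an open set $\Omega\subset X$ and consider the Banach space
\[
Y:=\{\phi\in\BV(X):\,\phi=0\textrm{ almost everywhere in }X\setminus\Omega\}
\]
with the norm $\|\phi\|:=\|\phi\|_{\BV(X)}$. In this section, \emph{lower semicontinuity} always refers to sequences converging in $L^1_{\loc}(X)$. Every bounded sequence in $Y$ has a subsequence converging in this sense to an element of $Y$. We call a norm on $Y$ \emph{admissible} if it is lower semicontinuous and equivalent to $\|\cdot\|$.

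\begin{lemma}\label{lem:infconv}
If $p$ and $q$ are admissible norms, then so is
\[
(p\,\square\,q)(\phi):=\inf\{p(\phi')+q(\phi''):\,\phi',\phi''\in Y,\ \phi'+\phi''=\phi\},
\]
and the infimum is attained.
\end{lemma}

\begin{proof}
Clearly $p\,\square\,q$ is a seminorm, and $c\|\cdot\|\le p\,\square\,q\le\min\{p,q\}$ for some $c>0$. Suppose that $\phi_i\to\phi$ in $L^1_{\loc}(X)$ and $(p\,\square\,q)(\phi_i)\to\ell<\infty$. Write $\phi_i=\phi_i'+\phi_i''$ with $p(\phi_i')+q(\phi_i'')\to\ell$. Both sequences are bounded in $Y$, so along a subsequence they converge in $L^1_{\loc}(X)$ to some $\phi',\phi''\in Y$. Then $\phi'+\phi''=\phi$ and $p(\phi')+q(\phi'')\le\ell$. This proves lower semicontinuity, and the case $\phi_i=\phi$ proves attainment.
\end{proof}

Ekeland's principle produces a point that is minimal up to one fixed multiple of the norm. In the following theorem a single point works for all multiples of the variation, at the price of an $L^1$ term.

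\begin{theorem}\label{thm:variational}
Let $J\colon Y\to[0,\infty]$ be lower semicontinuous with $J(0)<\infty$, and let $\eps>0$. Then there is $w\in Y$ with $\|w\|<\eps$ and $J(w)\le J(0)$ that has the following property. For every $\delta>0$ there is $\Lambda>0$ such that
\begin{equation}\label{eq:variational}
J(w)\le J(w+\phi)+\delta\|D\phi\|(X)+\Lambda\|\phi\|_{L^1(X)}\qquad\textrm{for all }\phi\in Y.
\end{equation}
\end{theorem}

\begin{proof}
For $k,m\in\N$, define $\theta_k:=1-2^{-k}$ and the admissible norms
\[
N_{k,m}(\phi):=2^{-k}\|D\phi\|(X)+m\|\phi\|_{L^1(X)} .
\]
Let $w_0:=0$. For $k\ge1$ we construct $w_k\in Y$, $m_k\in\N$, and admissible norms $p_1\ge p_2\ge\ldots$ such that
\begin{gather}
p_k\le N_{k,m_k},\qquad\|w_k-w_{k-1}\|<2^{-k}\eps,\qquad J(w_k)\le J(w_{k-1}),\label{eq:ind1}\\
J(w_k)\le J(w_k+\phi)+\theta_kp_k(\phi)\qquad\textrm{for all }\phi\in Y.\label{eq:ind2}
\end{gather}

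Suppose that the steps before the $k$th have been completed. For $m\in\N$, put $q_m:=N_{1,m}$ if $k=1$, and $q_m:=p_{k-1}\,\square\,N_{k,m}$ if $k\ge2$. These norms are admissible, and $q_m\ge q_1\ge c\|\cdot\|$ with $c>0$ independent of $m$. By compactness and lower semicontinuity, the functional
\[
z\mapsto J(w_{k-1}+z)+\theta_kq_m(z)
\]
has a minimizer $z_m\in Y$. Comparison with $z=0$ gives
\begin{equation}\label{eq:compare}
J(w_{k-1}+z_m)+\theta_kq_m(z_m)\le J(w_{k-1})<\infty .
\end{equation}

We claim that $z_m\to0$ in $L^1_{\loc}(X)$ along a subsequence. If $k=1$, this is clear from \eqref{eq:compare}. If $k\ge2$, write $z_m=z_m'+z_m''$ with
\[
q_m(z_m)=p_{k-1}(z_m')+N_{k,m}(z_m'').
\]
By \eqref{eq:compare}, $z_m''\to0$ in $L^1(X)$ and $(z_m')$ is bounded in $Y$. So along a subsequence, $z_m'$ and $z_m$ converge in $L^1_{\loc}(X)$ to the same $z\in Y$. Passing to the limit in \eqref{eq:compare}, and then using \eqref{eq:ind2} for $k-1$, we get
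\[
J(w_{k-1}+z)+\theta_kp_{k-1}(z)\le J(w_{k-1})\le J(w_{k-1}+z)+\theta_{k-1}p_{k-1}(z).
\]
All terms are finite and $\theta_k>\theta_{k-1}$. Hence $z=0$, which proves the claim.

Along this subsequence, \eqref{eq:compare} and the lower semicontinuity of $J$ give
\[
\theta_kc\limsup_m\|z_m\|\le J(w_{k-1})-\liminf_mJ(w_{k-1}+z_m)\le0 .
\]
Choose $m=m_k$ with $\|z_m\|<2^{-k}\eps$, and set $w_k:=w_{k-1}+z_m$ and $p_k:=q_m$. Then \eqref{eq:ind1} holds, and $p_k\le p_{k-1}$ if $k\ge2$. Comparing $z_m$ with $z_m+\phi$, we find
\begin{align*}
J(w_k)+\theta_kp_k(z_m)&\le J(w_k+\phi)+\theta_kp_k(z_m+\phi)\\
&\le J(w_k+\phi)+\theta_kp_k(z_m)+\theta_kp_k(\phi),
\end{align*}
which is \eqref{eq:ind2}. This completes the construction.

By \eqref{eq:ind1}, $w_k$ converges in norm to some $w\in Y$ with $\|w\|<\eps$ and $J(w)\le J(0)$. Given $\delta>0$, fix $j$ with $2^{-j}\le\delta$. For $k\ge j$ we have $p_k\le N_{j,m_j}$, so \eqref{eq:ind2} yields
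\[
J(w_k)\le J(w+\phi)+N_{j,m_j}(\phi+w-w_k).
\]
Letting $k\to\infty$ gives \eqref{eq:variational} with $\Lambda=m_j$.
\end{proof}

\section{Approximation of functions and of sets of finite perimeter}

We first treat general $\BV$ functions.

\begin{theorem}\label{thm:functions}
Let $\Omega\subset X$ be open, let $u\in\BV_{\loc}(\Omega)$, and let $\eps>0$. Then there is $v\in\BV_{\loc}(\Omega)$ with $\essinf u\le v\le\esssup u$ such that $v-u$, extended by zero, satisfies $\|v-u\|_{\BV(X)}<\eps$, and such that the following hold for the sets $F_t:=\{x\in\Omega:\,v(x)>t\}$.
\begin{enumerate}
\item[(1)] The function $v=v^\wedge$ is locally bounded and lower semicontinuous, $v^\vee$ is upper semicontinuous, and $\partial F_t\cap\Omega=\partial^*F_t\cap\Omega$ for every $t\in\R$.
\item[(2)] For every $K>1$ and every compact $Z\subset\Omega$ there is $R>0$ such that $v$ and all the sets $F_t$ are $K$-quasiminimal in $B(x,R)\cap\Omega$ for all $x\in Z$.
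\item[(3)] For every compact $Z\subset\Omega$ there is $r_0>0$ with the following property. If $t\in\R$, $x\in Z\cap\partial F_t$, $0<r<r_0$, and $B=B(x,r)$ satisfies $2B\subset\Omega$, then
\[
\frac1C\frac{\mu(B)}r\le\cH(\partial F_t\cap B)\le C\frac{\mu(B)}r ,
\]
and each of $B\cap F_t$ and $B\setminus\overline{F_t}$ contains a ball of radius $r/C$.
\end{enumerate}
If $\|Du\|(\Omega)<\infty$, then (2) and (3) also hold with $Z=\Omega$.
\end{theorem}

\begin{proof}
\emph{Step 1: construction of $v$.}
If $\|Du\|(\Omega)<\infty$, let $\psi:=1$. Otherwise choose a continuous $\psi\colon\Omega\to(0,1]$ with $\int_\Omega\psi\,d\|Du\|<\infty$, for instance a sum of cutoff functions with rapidly decreasing coefficients. Write
\[
V(f):=\int_\Omega\psi\,d\|Df\|,\qquad a:=\essinf u,\qquad b:=\esssup u ,
\]
where $a$ and $b$ may be infinite. For $\phi\in Y$, define $J(\phi):=V(u+\phi)$ if $a\le u+\phi\le b$ almost everywhere in $\Omega$, and $J(\phi):=\infty$ otherwise. By the lower semicontinuity of \eqref{eq:lsc}, Theorem \ref{thm:variational} applies. Let $w$ be the function it provides, and let $v:=u+w$ in $\Omega$. Then $a\le v\le b$, $V(v)<\infty$, and $\|v-u\|_{\BV(X)}<\eps$.

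\emph{Step 2: localization.}
Fix $K>1$. Let $Z\subset\Omega$ be compact, or let $Z=\Omega$ if $\psi=1$. Since $\psi$ is positive and continuous, there are $\delta>0$ and $0<R<\diam(X)/4$ such that
\begin{equation}\label{eq:psi}
\sup_W\psi+2\delta\le K\big(\inf_W\psi-2\delta\big)
\end{equation}
for all the sets $W=B(x,R)\cap\Omega$ with $x\in Z$. Take $\Lambda$ as in \eqref{eq:variational}, and decrease $R$ so that $C_S\Lambda R\le\delta$. Fix one of the sets $W$. By \eqref{eq:variational} and \eqref{eq:sobolev},
\begin{equation}\label{eq:local}
V(v)\le V(v+\phi)+2\delta\|D\phi\|(X)
\end{equation}
whenever $\phi\in\BV(X)$ has compact support in $W$ and $a\le v+\phi\le b$.

\emph{Step 3: the superlevel sets.}
We show that
\begin{equation}\label{eq:levels}
\chi_{F_t}\in\cQ_K(W)\qquad\textrm{for every }t\in\R .
\end{equation}
If $t<a$ or $t\ge b$, then $\chi_{F_t}$ is almost everywhere constant in $\Omega$ and there is nothing to prove. Otherwise take $h>0$ with $t+h\le b$, and write $v=hf_h+v_h$, where
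\[
f_h:=\min\{(v-t)_+/h,\,1\},\qquad v_h:=\min\{v,t\}+(v-t-h)_+ .
\]
Then $0\le f_h\le1$ and $a\le v_h\le b-h$. By the coarea formula,
\[
V(v)=hV(f_h)+V(v_h).
\]

Let $\xi\in\BV_{\loc}(W)$ with $0\le\xi\le1$, let $\eta$ be a cutoff function in $W$, and put $\phi:=\eta(\xi-f_h)$, extended by zero. Since $0\le f_h+\phi\le1$, the function $v+h\phi=h(f_h+\phi)+v_h$ lies between $a$ and $b$. Applying \eqref{eq:local} to $h\phi$ and using subadditivity, we get
\[
hV(f_h)+V(v_h)\le hV(f_h+\phi)+V(v_h)+2\delta h\|D\phi\|(X).
\]
As $V(v_h)<\infty$, it follows that
\begin{equation}\label{eq:fh}
V(f_h)\le V(f_h+\phi)+2\delta\|D\phi\|(X).
\end{equation}
Consider the finite measure $\nu:=\eta\|D\xi\|+|\xi-f_h|\Lip\eta\;\mu$, which has compact support in $W$. Lemma \ref{lem:leibniz} gives
\[
\|D(f_h+\phi)\|\le(1-\eta)\|Df_h\|+\nu,\qquad\|D\phi\|\le\eta\|Df_h\|+\nu
\]
in $W$. These inequalities then hold in all of $\Omega$, because $\phi$ vanishes off the support of $\eta$. Inserting them into \eqref{eq:fh} and cancelling finite terms, we obtain
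\[
\int_W(\psi-2\delta)\eta\,d\|Df_h\|\le\int_W(\psi+2\delta)\,d\nu .
\]
By \eqref{eq:psi}, $\int_W\eta\,d\|Df_h\|\le K\nu(W)$, which is \eqref{eq:Q} for $f_h$. Since $f_h\to\chi_{F_t}$ pointwise and boundedly as $h\to0$, Lemma \ref{lem:Q}(b) proves \eqref{eq:levels}. Parts (a) and (c) of the same lemma now give (2).

\emph{Step 4: pointwise properties.}
By \eqref{eq:levels} with $K=2$, for each $x\in\Omega$ Proposition \ref{prop:regularity}(a) applies in all sufficiently small balls $B$ centered at $x$, simultaneously to all the sets $F_t$. Hence $I_{F_t}\cap\Omega$ and $O_{F_t}\cap\Omega$ are open. Since $\mu(B\cap F_t)\to0$ as $t\to\infty$ and $\mu(B\setminus F_t)\to0$ as $t\to-\infty$, the same proposition shows that $v$ is essentially bounded in $\frac12B$.

Next we check that
\begin{equation}\label{eq:representative}
\{v^\wedge>t\}=I_{F_t}\cap\Omega .
\end{equation}
The inclusion $\subset$ follows from the definitions. If $x\in I_{F_t}\cap\Omega$, choose a small ball $B$ centered at $x$ with $\mu(B\setminus F_t)<\gamma\mu(B)$. Then also $\mu(B\setminus F_s)<\gamma\mu(B)$ for some $s>t$. So $v>s$ almost everywhere in $\frac12B$, and $v^\wedge(x)\ge s>t$. This proves \eqref{eq:representative}, and therefore $v^\wedge$ is lower semicontinuous.

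If $v^\vee(x)<t$, then $x\in O_{F_s}$ for some $s<t$. Thus $v\le s$ almost everywhere near $x$, and so $v^\vee<t$ near $x$. Hence $v^\vee$ is upper semicontinuous.

We now choose the representative $v=v^\wedge$, so that $F_t=I_{F_t}\cap\Omega$. This set is open, and the open set $O_{F_t}\cap\Omega$ is disjoint from it. Thus neither set meets $\partial F_t$, and $\partial F_t\cap\Omega\subset\partial^*F_t$. The opposite inclusion always holds, so (1) is proved. Finally, (3) follows from (1), \eqref{eq:PH}, and Proposition \ref{prop:regularity}(b), with $r_0=R/2$, where $R$ is the radius from Step 2 for $K=2$.
\end{proof}

The main result now follows by selecting a suitable level.

\begin{theorem}\label{thm:sets}
Let $\Omega\subset X$ be open, let $E\subset X$ be measurable with $P(E,\Omega)<\infty$, and let $\eps>0$. Then there is a measurable set $F$ such that $F\cap\Omega$ is open, $F\setminus\Omega=E\setminus\Omega$,
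\[
\|\chi_F-\chi_E\|_{\BV(X)}<\eps,\qquad\textrm{and}\qquad\partial F\cap\Omega=\partial^*F\cap\Omega .
\]
Moreover, the following hold.
\begin{enumerate}
\item[(1)] $\capa_1\big(\{\chi_F^\wedge\ne\chi_E^\wedge\}\cup\{\chi_F^\vee\ne\chi_E^\vee\}\big)<\eps$.
\item[(2)] For every $K>1$ there is $R>0$ such that $F$ is $K$-quasiminimal in $B(x,R)\cap\Omega$ for all $x\in\Omega$.
\item[(3)] There is $r_0>0$ such that if $B=B(x,r)$ with $x\in\partial F$, $0<r<r_0$ and $2B\subset\Omega$, then
\[
\frac1C\frac{\mu(B)}r\le\cH(\partial F\cap B)\le C\frac{\mu(B)}r ,
\]
and each of $B\cap F$ and $B\setminus\overline F$ contains a ball of radius $r/C$.
\end{enumerate}
If we only assume $\chi_E\in\BV_{\loc}(\Omega)$, the same is true with $R$ and $r_0$ uniform for $x$ in compact subsets of $\Omega$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:functions} to $u=\chi_E$, with $\eps'\in(0,\eps)$ in place of $\eps$. Then $0\le v\le1$. Let $w$ be the zero extension of $v-\chi_E$ from $\Omega$ to $X$. For $t\in(0,1)$, put $G_t:=F_t\cup(E\setminus\Omega)$. Since $w\le0$ in $E$ and $w\ge0$ outside $E$, we have
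\[
G_t\setminus E=\{w>t\},\qquad E\setminus G_t=\{w\le t-1\}.
\]
By the coarea formula and Cavalieri's principle,
\[
\int_0^1\Big(\|\chi_{\{w>t\}}\|_{\BV(X)}+\|\chi_{\{w\le t-1\}}\|_{\BV(X)}\Big)dt\le\|w\|_{\BV(X)}<\eps'.
\]
So for some $t\in(0,1)$, the set $F:=G_t$ satisfies $\|\chi_F-\chi_E\|_{\BV(X)}<\eps'$. As $F\cap\Omega=F_t$, all the claims except (1) follow from Theorem \ref{thm:functions}.

At points of $O_{F\triangle E}$ the approximate limits of $\chi_F$ and $\chi_E$ agree. Since $\chi_{F\triangle E}=|\chi_F-\chi_E|$, Lemma \ref{lem:capacity} bounds the capacity in (1) by $C\eps'$. This is less than $\eps$ when $\eps'$ is small.
\end{proof}

\begin{remark}
Theorem \ref{thm:functions} gives the semicontinuity properties of \cite[Theorem 1.1]{LN}, but not the additional conclusion there that the approximate limits are unchanged outside a set of small capacity. For functions, that conclusion is incompatible with ours. Indeed, in $X=\Omega=\R$ the only set of capacity less than $1$ is empty, so it would force $v=u$. But if $u:=\dist(\cdot,\R\setminus G)$ with $G:=\bigcup_{j\ge1}(2^{-j},2^{-j}+4^{-j})$, then $\{u>0\}=G$ and $0\in\partial G\setminus\partial^*G$.
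\end{remark}

We close with four examples concerning the sharpness of Theorem \ref{thm:sets}. In all of them $\Omega=X$, and we use the following observation. Let $\Gamma\subset X$ be an arc of finite length at least $1$, on which $\mu$ has density at least $1$ with respect to the length measure $\cH^1$. Then
\begin{equation}\label{eq:rigid}
\|\chi_F-\chi_E\|_{\BV(X)}<1\quad\Longrightarrow\quad\chi_F=\chi_E\ \textrm{ almost everywhere on }\Gamma .
\end{equation}
To see this, let $w=\chi_F-\chi_E$. Applying the upper gradient inequality on $\Gamma$ to approximating locally Lipschitz functions, we find that the essential oscillation of $w$ on $\Gamma$ is at most $\|Dw\|(X)<1$. So $w$ equals an integer constant almost everywhere on $\Gamma$, and this constant is $0$ because $\|w\|_{L^1(X)}<1$.

\begin{example}[No rate of minimality]
Let $\omega\colon(0,\infty)\to[0,\infty)$ be nondecreasing with $\omega(r)\to0$ as $r\to0$. Choose a continuous $\rho\colon\R\to[1,2]$ with $\rho(0)=2$ and $(1+\omega(r))\rho(r/2)<2$ for all small $r>0$. The line with the measure $\rho\,dx$ satisfies our assumptions, with constants independent of $\omega$. Let $E:=(0,\infty)$. By \eqref{eq:rigid}, any $F$ with $\|\chi_F-\chi_E\|_{\BV(X)}<1$ equals $E$ almost everywhere. The perimeter of $E$ is $2$, whereas that of $(r/2,\infty)$ is $\rho(r/2)$. So $F$ fails to be $(1+\omega(r))$-quasiminimal in $B(0,r)$ for all small $r$. In particular, $K=1$ cannot be allowed in Theorem \ref{thm:sets}(2).
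\end{example}

A bounded domain $D$ is a \emph{John domain} if there are $x_0\in D$ and $c>0$ such that each point of $D$ is the starting point of a curve $\beta$, parametrized by arc length and ending at $x_0$, with $\dist(\beta(s),X\setminus D)\ge cs$ for all $s$. Bounded uniform domains are John domains. It was shown in \cite{KLR} that a quasiminimal domain need not be locally John. The next example shows that this cannot be avoided by a better choice of the approximating set.

\begin{example}[No approximation by John domains]
Let $a_n:=2^{-n^2}$ for $n\ge0$. For each $n\ge1$, attach to the real line, at the point $a_n$, one end of a segment $S_n$ of length $a_{n-1}$. Let $X$ be the resulting tree, with the path metric and the length measure. It is complete.

If a ball $B$ of radius $r$ meets at least two of the segments, and $n$ is the least index among them, then $a_n/2<2r$. The segments with larger indices then have total length at most $2a_n<8r$. It follows that $r\le\mu(B)\le12r$ for every ball, so $\mu$ is doubling. Any two points of $B$ are joined by an arc in $B$. Hence the oscillation of a function in $B$ is at most the integral of any upper gradient over $B$, and the Poincar\'e inequality holds.

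The bounded domain $E:=(0,1)\cup\bigcup_nS_n$ has finite perimeter. If $\|\chi_F-\chi_E\|_{\BV(X)}<1$, then $F=E$ almost everywhere by \eqref{eq:rigid}. Let $D$ be a John domain with $\mu(D\setminus E)=0$. Then $0\notin D$. If $D$ meets the outer half of $S_n$ and $x_0\notin S_n$, then a John curve reaches $a_n$ after length at least $a_{n-1}/2$, so that $c\le2a_n/a_{n-1}$. This is possible for only finitely many $n$. Consequently $F$ is not a finite union of John domains, even up to a null set.
\end{example}

In the last two examples, even the conclusion $\cH(\partial F\setminus\partial^*F)=0$ fails.

\begin{example}[Doubling cannot be dropped]
Equip $\R$ with $d\mu=\rho\,dx$, where $\rho(x)=1$ for $x\le0$ and $\rho(x)=1+x^{-1/2}$ for $x>0$. If $B$ is an interval of length $2r$ and $t\in B$, then one of the two components $B_t^\pm$ of $B\setminus\{t\}$ has measure at most $2r\rho(t)$. Therefore
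\[
\int_B|u-u_B|\,d\mu\le\frac2{\mu(B)}\int_Bg(t)\,\mu(B_t^-)\mu(B_t^+)\,dt\le4r\int_Bg\,d\mu ,
\]
so the Poincar\'e inequality holds. The set $E:=(-1,0)$ has finite perimeter and has density zero at $0$. By \eqref{eq:rigid}, every $F$ with $\|\chi_F-\chi_E\|_{\BV(X)}<1$ has $0\in\partial F\setminus\partial^*F$. Moreover, $\cH(\{0\})>0$.
\end{example}

\begin{example}[The Poincar\'e inequality cannot be dropped]
In $\R^3$, let $\Pi:=\R^2\times\{0\}$ and $\Gamma:=\{(t,0,t^{3/2}):\,0\le t\le1\}$. Equip $X:=\Pi\cup\Gamma$ with the Euclidean distance and the measure
\[
\mu:=|x|^{-3/2}\mathcal L^2|_\Pi+\cH^1|_\Gamma .
\]
Write $x'$ for the projection of $x$ to $\Pi$, and $M(x,r):=r^2(|x'|+r)^{-3/2}$. A disc in $\Pi$ with center $x'$ and radius $r$ has measure comparable to $M(x,r)$. If $x\in\Pi$ and $B(x,r)$ meets $\Gamma$, then $|x|\le r+r^{2/3}$, so $M(x,r)\gtrsim\min\{r,1\}$. Thus $\mu(B(x,r))\approx M(x,r)$ for $x\in\Pi$. If $x=(t,0,t^{3/2})$, then $M(x,r)\lesssim\min\{r,1\}$ for $r\le2t^{3/2}$, while for larger $r$ the ball contains the disc with center $x'$ and radius $r/2$. Thus $\mu(B(x,r))\approx M(x,r)+\min\{r,1\}$ for $x\in\Gamma$. It follows that $\mu$ is doubling.

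The set $E:=\Gamma$ has finite perimeter, as one sees by cutting off along $\Gamma$ near $0$. Suppose that $\|\chi_F-\chi_E\|_{\BV(X)}$ is small. By \eqref{eq:rigid}, $F$ contains almost all of $\Gamma$, so $0\in\overline F$. Since $|x|^{-3/2}$ is an $A_1$ weight in the plane, the space $(\Pi,\mu|_\Pi)$ satisfies our standing assumptions, see \cite{Bj}. In this space $\cH(\{0\})=\infty$, and so $\capa_1(\{0\})>0$. Restricting approximating functions to $\Pi$ shows that
\[
\|\chi_{F\cap\Pi}\|_{\BV(\Pi)}\le\|\chi_F-\chi_E\|_{\BV(X)} .
\]
Lemma \ref{lem:capacity}, applied in $\Pi$, now shows that $F\cap\Pi$ has density zero at $0$. So does $\Gamma$, because $\mu(B(0,r))\approx r^{1/2}$. Hence $0\in\partial F\setminus\partial^*F$, and $\cH(\partial F\setminus\partial^*F)=\infty$.
\end{example}

\end{document}
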